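\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}

\begin{document}
\title[Engel-type subgroups of finite rank]{Engel-type subgroups of finite rank\\ in profinite and compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left (respectively, right) Engel sink of an element $g$ of a group $G$ is a set which, for every $x\in G$, contains all sufficiently long commutators $[x,{}_ng]$ (respectively, $[g,{}_nx]$). We prove that if every element of a compact group $G$ has a left or right Engel sink contained in a closed subgroup of finite rank, then $G$ has a closed normal subgroup of finite rank with locally nilpotent quotient. The case of left sinks in profinite groups solves Problem~19.44 of Khukhro and Shumyatsky in the Kourovka Notebook. As one step of the proof, we show that in a finite group the subgroup $R_n(g)$ generated by the commutators $[g,{}_nx]$ contains the last term of the series $G\ge [G,g]\ge [G,g,g]\ge\cdots$. This also gives the best possible form of the results of Khukhro, Shumyatsky and Traustason on the length parameters of $R_n(g)$.
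\end{abstract}

\maketitle

\section{Introduction}

Engel commutators are given by $[y,{}_0x]=y$ and $[y,{}_{n+1}x]=[[y,{}_nx],x]$. Let $g$ be an element of a group $G$. A subset $E$ of $G$ is a \textit{left Engel sink} of $g$ if for every $x\in G$ we have $[x,{}_ng]\in E$ for all sufficiently large $n$. \textit{Right Engel sinks} are defined in the same way using $[g,{}_nx]$.

Wilson and Zelmanov \cite{WZ} proved that a profinite group in which all elements have trivial sinks is locally nilpotent, and Medvedev \cite{Me} extended this to compact groups. Khukhro and Shumyatsky \cite{KSa,KSr,KSc,KScr} showed that a compact group is finite-by-(locally nilpotent) if all its elements have finite, or even countable, left sinks, and likewise for right sinks. In \cite{KSrank} they measured sinks by rank instead of cardinality and obtained the corresponding theorem for finite groups. They asked \cite[Problem~19.44]{Kou} whether a profinite group in which every element has a left Engel sink that is a closed subgroup of finite rank must have a normal subgroup of finite rank with locally nilpotent quotient. Procyclic sinks in finite groups and in soluble pro-$p$ groups were treated by Acciarri and Shumyatsky \cite{AS}. The purpose of this paper is to answer the question in the affirmative, for sinks on either side and for all compact groups.

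The \textit{rank} of a finite group is the least $r$ such that all its subgroups are $r$-generated. By the rank $\rk G$ of a compact (Hausdorff) group $G$ we mean the supremum of the ranks of the finite sections $H/K$, where $H$ is a closed subgroup and $K$ is open and normal in $H$. For profinite groups this is the usual rank: $\rk G\le r$ if and only if all closed subgroups are topologically $r$-generated. Our main result is the following.

\begin{theo}\label{t1}
Suppose that every element of a compact group $G$ has a left or right Engel sink contained in a closed subgroup of finite rank. Then $G$ has a closed normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent.
\end{theo}

Both the side and the rank may depend on the element. Conversely, such a subgroup $N$ is a left and a right sink of every element, so the left and right versions of the hypothesis are equivalent. It also follows that a finitely generated profinite group has finite rank as soon as all its elements have sinks of finite rank.

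Theorem~\ref{t1} cannot be read off from the finite quotients of $G$ by means of \cite{KSrank}. Indeed, in all finite quotients of a pronilpotent group the sinks are trivial, whereas $N$ may have to be infinite. This happens for $p$-adic analytic pro-$p$ groups that are not nilpotent. It also happens for a Cartesian product of finite metacyclic $p$-groups of unbounded class, one for each prime $p$. Most of the proof is concerned with pronilpotent groups.

The passage to pronilpotent groups uses our second result, which is about a single element $g$ of a finite group $G$. Put
$$
E_n(g)=\langle [x,{}_ng]:x\in G\rangle,\qquad R_n(g)=\langle [g,{}_nx]:x\in G\rangle,
$$
and let $T(g)$ be the last term of the series $G\ge[G,g]\ge[G,g,g]\ge\cdots$. Guralnick and Tracey \cite{GT} proved that $T(g)\le E_n(g)$ for all $n$, thereby confirming two conjectures from \cite{KSb}. The right Engel counterpart was obtained for soluble groups by Khukhro, Shumyatsky and Traustason \cite[Proposition~3.1]{KST}. We deduce it for all finite groups from the theorem of Guralnick and Tracey.

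\begin{theo}\label{t2}
Let $g$ be an element of a finite group $G$. Then $T(g)\le R_n(g)$ for every positive integer $n$.
\end{theo}

Let $F_i^*(G)$ denote the terms of the generalized Fitting series. The \textit{generalized Fitting height} of $G$ is the least $h$ with $F_h^*(G)=G$. The \textit{nonsoluble length} is the least number of nonsoluble factors in a normal series all of whose factors are soluble or direct products of non-abelian simple groups.

\begin{coro}\label{c3}
Let $g$ be an element of a finite group $G$, and $n$ a positive integer. If $R_n(g)$ has generalized Fitting height $k$, then $g\in F^*_{k+1}(G)$. If $R_n(g)$ has nonsoluble length $k$, then $g$ lies in a normal subgroup of nonsoluble length $k$.
\end{coro}

These bounds cannot be improved. They replace the bounds of \cite[Theorems~1.2 and~1.3]{KST}, which depend on $|g|$. The order of $T(g)$ was recently bounded in terms of the cardinality of a sink of $g$ in \cite{KS26}.

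Theorem~\ref{t1} depends on the classification of finite simple groups through the results of \cite{KSrank,Gu,Lu} quoted in Section~\ref{s3}, and it also relies on two theorems of Zelmanov on Lie algebras. In Section~\ref{s4} we borrow from Shalev \cite{Sh} the idea of letting a pro-$p$ group act on its elementary abelian normal sections, and from \cite{WZ} the linearization of a condition that holds on cosets.

\section{Preliminaries}

In compact groups, subgroups are closed, generation is topological, and quotients are continuous. A \textit{sink} of $g$ will mean a subgroup that is a left or right Engel sink of $g$. We say that $G$ has \textit{property} (S) if every element has a sink of finite rank. This property is inherited by subgroups and quotients.

The class of compact groups of finite rank is closed under taking subgroups, quotients and extensions. The rank of a profinite group is the supremum of the ranks of its finite quotients, and the rank of a pronilpotent group is the supremum of the ranks of its Sylow subgroups. We shall use the following remark without special mention. Suppose that to each element $g$ of a profinite group we assign a subgroup $X(g)$ whose image in any finite quotient depends only on the image of $g$ in that quotient. Then the set $\{g:\rk X(g)\le r\}$ is closed.

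To treat both sides at once, we write $e_n(x,y)$ for either of the words
$$
[x,{}_ny]\quad\text{(left type)},\qquad [y,{}_n\,yx]\quad\text{(right type)}.
$$
Thus $E$ is a sink of $g$ exactly when, for one of the two types, every $x$ satisfies $e_n(x,g)\in E$ for all large $n$. When a sink is given, the type is chosen accordingly.

\begin{lemm}\label{l-baire}
Let $E$ be a sink of an element $g$ of a compact group $G$, and let $C\le G$. There are an integer $n$ and a non-empty open subset $O$ of $C$ such that $e_m(x,g)\in E$ for all $x\in O$ and all $m\ge n$.
\end{lemm}

\begin{proof}
The closed sets $\{x\in C: e_m(x,g)\in E\text{ for all }m\ge n\}$, $n=1,2,\dots$, cover $C$. Apply the Baire category theorem.
\end{proof}

We regard abelian normal sections as right modules. The letter $I$ denotes the augmentation ideal of the integral group ring in question.

\begin{lemm}\label{l-fox}
Let $F$ be the free group on $x,y$. For each type and each $n\ge1$ there is an element $\Psi_n(x,y)\in I^n\subset\Z F$ with $\Psi_n(1,y)=\pm(y-1)^n$ such that
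$$
e_n(au,g)=e_n(a,g)\cdot\big(u\Psi_n(a,g)\big)
$$
whenever $a,g$ are elements of a group and $u$ lies in an abelian normal subgroup.
\end{lemm}

\begin{proof}
Define $\Psi_n$ by this formula with $a=x$, $g=y$ in the semidirect product of the free module $u\Z F$ by $F$. The general case follows by specialization. The $(n+1)$st term of the lower central series of this product contains $e_n(xu,y)$ and $e_n(x,y)$ and meets the module in $uI^n$. Hence $\Psi_n\in I^n$. The value of $\Psi_n(1,y)$ is clear for the left type, and for the right type it follows from $[g,{}_ngu]=[u^{-1},{}_ng]$; see \cite[Lemma~2.2]{KST}.
\end{proof}

Expand $\Psi_n$ as a power series in the non-commuting variables $X=x-1$ and $Y=y-1$. Then every power $\Theta$ of $\Psi_n$ has the form
\begin{equation}\label{e-theta}
\Theta(X,Y)=\pm Y^\ell+(\text{monomials of length at least $\ell$ that contain $X$}),
\end{equation}
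where $\ell=kn$ if $\Theta=\Psi_n^k$. Put $s_\ell(Z_1,\dots,Z_\ell)=\sum_{\sigma}Z_{\sigma(1)}\cdots Z_{\sigma(\ell)}$, where $\sigma$ runs over all permutations.

\begin{lemm}\label{l-alt}
Let $\Theta$ have the form \eqref{e-theta}. For $S\subseteq\{1,\dots,\ell\}$ put $Y_S=(1+B)\prod_{j\in S}(1+Z_j)-1$, where $B,Z_1,\dots,Z_\ell$ are new variables and the product is in increasing order. Then
$$
\sum_S(-1)^{\ell-|S|}\Theta(X,Y_S)=\pm s_\ell(Z_1,\dots,Z_\ell)+\cdots,
$$
where each omitted monomial has length greater than $\ell$ and contains all the $Z_j$.
\end{lemm}

\begin{proof}
By inclusion and exclusion, the sum consists of those terms of $\Theta(X,Y_{\{1,\dots,\ell\}})$ that contain all the $Z_j$. Such a term of length $\ell$ contains neither $X$ nor $B$. It therefore arises from $\pm Y^\ell$ by choosing a single $Z_j$ in each factor.
\end{proof}

We quote the theorems of Zelmanov mentioned above.

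\begin{theo}\label{t-z}
{\rm (a) \cite{Z2}} Suppose that a Lie algebra satisfies a non-trivial polynomial identity and is generated by a finite set all commutators in which (including the generators) are ad-nilpotent. Then it is nilpotent.

{\rm (b) \cite{Z1}} An $n$-Engel Lie algebra over a field of characteristic zero is nilpotent.
\end{theo}

\section{Finite groups and the nilpotent residual}\label{s3}

In this section we prove Theorem~\ref{t2} and use it to reduce Theorem~\ref{t1} for profinite groups to the pronilpotent case. We write $\gamma_\infty(G)=\bigcap_i\gamma_i(G)$.

Let $G$ be finite. The subgroup $T(g)=T_G(g)$ satisfies $T(g)=[T(g),g]=T(g^{-1})$ and is a left sink of $g$. Both $T(g)$ and $S(g)=T(g)\langle g\rangle$ are subnormal in $G$, and $\gamma_\infty(S(g))=T(g)$. The theorem of Guralnick and Tracey \cite{GT} states that if $\alpha$ is an automorphism of a finite group $H=[H,\alpha]$, then $H=\langle[h,{}_n\alpha]:h\in H\rangle$ for every $n$. Hence
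\begin{equation}\label{e-gt}
\text{every subgroup that is a left Engel sink of $g$ contains $T(g)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $R$ be the subgroup generated by the smallest right Engel sink of $g$. This sink consists of the elements that are equal to $[g,{}_mx]$ for some $x$ and infinitely many $m$. Thus $R$ is normalized by $g$ and $R\le R_n(g)$ for all $n$. We prove that $T(g)\le R$ by induction on $|G|$.

Let $z\in G$, and put $x=zg^{-1}z^{-1}$. For large $m_0$ the subgroup $K=\langle[g,{}_mx]:m\ge m_0\rangle$ lies in $R$. It is normalized by $x$, because $[g,{}_mx]^x=[g,{}_mx][g,{}_{m+1}x]$. Hence $H=K^z\langle g\rangle$ is a subgroup in which $K^z$ is normal. The elements
$$
v_m=[g^z,{}_mg^{-1}]=[g,{}_mx]^z
$$
lie in $K^z$ for $m\ge m_0$. If $H=G$, then $K^z=K\le R$. If $H<G$, then for large $m$ we have $v_m=[v_{m_0},{}_{m-m_0}g^{-1}]\in T_H(g)$, and $T_H(g)\le R$ by induction. In both cases $v_m\in R$ for all large $m$.

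Since $[z,g^{-1}]=g^zg^{-1}$, we have $[z,{}_{m+1}g^{-1}]=v_m^{g^{-1}}$ for $m\ge1$. So $R$ is a left Engel sink of $g^{-1}$, and $T(g)=T(g^{-1})\le R$ by \eqref{e-gt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
We argue as in \cite[Section~3]{KST}. The subgroup $T(g)$ is subnormal in $G$, and therefore in $R_n(g)$. By \cite[Lemma~2.1]{KST}, the generalized Fitting height and the nonsoluble length of its normal closure $N$ in $G$ do not exceed those of $R_n(g)$. The image of $g$ in $G/N$ is a left Engel element, so $\langle g^G\rangle N/N$ is nilpotent by Baer's theorem \cite{Ba}. Both assertions follow, since $R_n(g)\le\langle g^G\rangle$.
\end{proof}

\begin{lemm}\label{l-prod}
For elements $g,h$ of a finite group, the rank of $T(gh)$ is bounded in terms of the ranks of $T(g)$ and $T(h)$.
\end{lemm}

\begin{proof}
By theorems of Wielandt \cite{Wi} (see also \cite{LS}), the join $J$ of subnormal subgroups $A,B$ of a finite group is subnormal, and $\gamma_\infty(J)=\gamma_\infty(A)\gamma_\infty(B)$. Take $A=S(g)$ and $B=S(h)$. Since $J$ is subnormal and contains $gh$, it contains $T(gh)$. As $T(gh)=[T(gh),gh]$, we obtain $T(gh)\le\gamma_\infty(J)=T(g)T(h)$.

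For each prime $p$, some Sylow $p$-subgroup of $T(g)T(h)$ is a product of Sylow $p$-subgroups of the two factors. The rank of a finite $p$-group that is a product of two subgroups is bounded in terms of their ranks \cite{AK}. Finally, a finite group whose Sylow subgroups are $d$-generated is $(d+1)$-generated \cite{Gu,Lu}.
\end{proof}

\begin{prop}\label{p-res}
If a profinite group $G$ has property {\rm (S)}, then $\gamma_\infty(G)$ has finite rank.
\end{prop}

\begin{proof}
Let $\tau(g)$ be the supremum of the ranks of $T(\bar g)$ over all finite quotients $\bar G$ of $G$. The image in $\bar G$ of a sink of $g$ is a sink of $\bar g$, so it contains $T(\bar g)$ by \eqref{e-gt} or by the proof of Theorem~\ref{t2}. Hence $\tau(g)$ is finite. The sets $\{g:\tau(g)\le r\}$ are closed, so $\tau$ is bounded on some non-empty open set. Finitely many translates of this set cover $G$, and therefore $\tau$ is bounded on $G$ by Lemma~\ref{l-prod}.

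Thus there is $r$ such that in every finite quotient $\bar G$ all elements have left sinks of rank at most $r$. By the main theorem of \cite{KSrank}, the rank of $\gamma_\infty(\bar G)$ is then bounded in terms of $r$. The result follows.
\end{proof}

\section{Finitely generated pro-$p$ groups}\label{s4}

\begin{prop}\label{p-fg}
A finitely generated pro-$p$ group $G$ with property {\rm (S)} has finite rank.
\end{prop}

\begin{proof}
Let $D_i=\prod_{jp^k\ge i}\gamma_j(G)^{p^k}$ be the Zassenhaus filtration, and let $L=\bigoplus_i L_i$, where $L_i=D_i/D_{i+1}$, be the associated Lie algebra over $\F_p$. The $D_i$ form a base of open neighbourhoods of~$1$. Each section $M_i=D_i/D_{2i}$ is a finite elementary abelian group, on which $I$ acts nilpotently. It is filtered by the images of the $D_j$, and the associated graded space is the $L$-module
$$
\operatorname{gr}M_i=\bigoplus_{j\ge i}L_j\Big/\bigoplus_{j\ge 2i}L_j .
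$$
For $u\in D_d$, the operator $u-1$ raises the filtration by $d$ and induces on $\operatorname{gr}M_i$ multiplication by the image $\bar u\in L_d$.

Suppose that, for some $a,g\in G$,
\begin{equation}\label{e-cos}
\text{the elements $e_n(x,g)$, $x\in aD_{i_0}$, lie in a subgroup $E$ of rank at most $r$.}
\end{equation}
For $i\ge i_0$, Lemma~\ref{l-fox} shows that $M_i\Psi_n(a,g)$ lies in the image of $E\cap D_i$, and so has dimension at most $r$. Since $\Psi_n(a,g)$ is nilpotent on $M_i$, its $(r+1)$st power is zero. With $\Theta=\Psi_n^{r+1}$ and $\ell=n(r+1)$ as in \eqref{e-theta}, we obtain
\begin{equation}\label{e-ann}
M_i\,\Theta(a-1,g-1)=0\qquad\text{for all }i\ge i_0 .
\end{equation}

We first derive an identity. By Lemma~\ref{l-baire}, every $g$ satisfies \eqref{e-cos} for some choice of the type, of $n$ and $r$, and of the coset $aD_{i_0}$. There are only countably many choices, and for each of them the set of suitable $g$ is closed. By the Baire theorem, after increasing $i_0$ we may assume that one choice serves all $g$ in a coset $bD_{i_0}$. Fix this choice, and put $\mathcal M=\bigoplus_{i\ge i_0}\operatorname{gr}M_i$.

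Let $u_j\in D_{d_j}$ with $d_j\ge i_0$ for $j=1,\dots,\ell$. Apply \eqref{e-ann} to all the elements $g=b\prod_{j\in S}u_j$ and use Lemma~\ref{l-alt} with $B=b-1$ and $Z_j=u_j-1$. The omitted monomials raise the filtration by more than $d_1+\dots+d_\ell$. Therefore
\begin{equation}\label{e-sym}
\mathcal M\, s_\ell(\bar u_1,\dots,\bar u_\ell)=0 .
\end{equation}

Let $\Lambda$ be the Lie algebra of operators on $\mathcal M$ generated by the image of $L_1$. In any associative algebra the Lie polynomial
$$
f=\sum_\sigma\,[y,z_{\sigma(1)},\dots,z_{\sigma(2\ell-1)}]
$$
is an integral combination of products $s'ys''$, where $s'$ and $s''$ are the symmetrized products of two complementary sets of the $z_j$. One of these sets has at least $\ell$ elements, and $s_{k+1}$ is a sum of multiples of values of $s_k$. By \eqref{e-sym}, $f$ vanishes on $\Lambda$ whenever all $z_j\in\gamma_{i_0}(\Lambda)$. Replacing the $z_j$ by commutators of weight $i_0$ in disjoint sets of new variables, we obtain a non-trivial identity of $\Lambda$.

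Next we show that each homogeneous element $\bar g\in L_d$, where $g\in D_d$, is nilpotent on $\mathcal M$. Apply Lemma~\ref{l-baire} with $C=D_{d+1}$. It gives \eqref{e-cos}, and hence \eqref{e-ann}, with new parameters $a',\ell',i_0'$, where $a'\in D_{d+1}$. The monomials of \eqref{e-theta} that contain $X=a'-1$ raise the filtration by more than $\ell'd$. Hence $\bar g^{\ell'}$ annihilates $\operatorname{gr}M_i$ for $i\ge i_0'$. Since $\bar g$ is nilpotent on the finitely many remaining summands, it is nilpotent on $\mathcal M$. In particular, all commutators in the generators of $\Lambda$ are ad-nilpotent.

By Theorem~\ref{t-z}(a), $\Lambda$ is nilpotent. So it has a finite basis consisting of nilpotent homogeneous operators. The associative algebra generated by $\Lambda$ is spanned by the ordered monomials in this basis, and is therefore finite-dimensional. Being positively graded, it is nilpotent. Hence there is $c$ such that $[L_i,{}_cL_1]=0$ for all $i>\max\{c,i_0\}$.

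If $p\nmid i$, then $D_i=\gamma_i(G)D_{i+1}$, so that $L_i$ is spanned by commutators of weight $i$ in elements of $L_1$. Thus $D_i=D_{i+1}$ for all large $i$ prime to $p$. By Lazard's criterion \cite[Theorem~11.4]{DDMS}, a finitely generated pro-$p$ group with $D_i=D_{i+1}$ for some $i$ has finite rank.
\end{proof}

\section{Arbitrary pro-$p$ groups}\label{s5}

In this section we prove Theorem~\ref{t1} for pro-$p$ groups. We need some standard facts about a pro-$p$ group $H$ of finite rank; see \cite[Chapters~4, 8, 9]{DDMS}.

The group $H$ has an open normal uniform subgroup $W$. The map $\log$ identifies $W$ with a lattice in a Lie algebra $\fh$ over $\Q_p$, on which $H$ acts by $\Ad$. In coordinates on this lattice, multiplication is given by the Baker--Campbell--Hausdorff formula, that is, by power series over $\Z_p$ whose coefficients tend to zero. A subgroup $K\le H$ has a Lie algebra $\fk\subseteq\fh$, which contains $\log(K\cap W)$ and has dimension at most $\rk K$. Subgroups with the same Lie algebra are commensurable. For any subalgebra $\fk$, the set $W_\fk=\{x\in W:\log x\in\fk\}$ is a subgroup of rank $\dim\fk$ with Lie algebra $\fk$. A subspace of $\fh$ is an ideal if and only if it is $W$-invariant.

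For $g\in H$, let $\delta_H(g)$ be the number of eigenvalues of $\Ad g$ different from~$1$, counted with multiplicities. For each type put
$$
X_n(H,g)=\langle e_n(y^{p^n},g):y\in H\rangle .
$$

\begin{lemm}\label{l-an}
Let $g$ be an element of a pro-$p$ group $H$ of finite rank.

{\rm (a)} If $g$ has a sink of rank at most $r$, then $\rk X_n(H,g)\le r$ for some $n$ and some type.

{\rm (b)} If $\rk X_n(H,g)\le r$ for some $n$ and some type, then $\delta_H(g)\le r$.
\end{lemm}

\begin{proof}
The element $e_n(x,g)$ is a word in the conjugates of $x$ by powers of $g$. Hence on $W$ the map $\log x\mapsto\log e_n(x,g)$ is given by power series whose coefficients tend to zero. By Lemma~\ref{l-fox}, its linear part is $\pm(\Ad g-1)^n$.

(a) Let $\fe$ be the Lie algebra of the sink. By Lemma~\ref{l-baire} with $C=W$, for all large $n$ the composite of our map with $\fh\to\fh/\fe$ vanishes on a non-empty open set. It then vanishes identically, so $e_n(x,g)\in W_\fe$ for all $x\in W$. For large $n$ all $p^n$th powers lie in $W$, and so $X_n(H,g)\le W_\fe$.

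(b) Our map sends a neighbourhood of zero into the Lie algebra of $X_n(H,g)$. Hence the linear map $(\Ad g-1)^n$ has rank at most $r$.
\end{proof}

If a group $\Gamma$ acts on a finite-dimensional space $V$ of characteristic zero, let $\nu(\Gamma,V)$ be the sum of the dimensions of the non-trivial composition factors. This number is unchanged by extension of scalars. It does not increase when we pass to a subgroup of $\Gamma$ and a subspace invariant under that subgroup.

\begin{lemm}\label{l-lin}
Let $\Gamma$ be a group acting on a finite-dimensional space $V$ over $\Q_p$, let $\Gamma_0$ be a normal subgroup, and let $g\in\Gamma$. If every element of $g\Gamma_0$ has at most $r$ eigenvalues different from $1$, then $\nu(\Gamma_0,V)\le2r$.
\end{lemm}

\begin{proof}
We may assume that $\Gamma=\langle g\rangle\Gamma_0$. Embed $\Q_p$ in $\mathbb C$, extend scalars, and replace $V$ by the direct sum of those $\Gamma$-composition factors on which $\Gamma_0$ acts non-trivially. By Clifford's theorem, $\Gamma_0$ now has no non-zero fixed vectors, and we must show that $\dim V\le 2r$.

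The Zariski closures $\mathbf G$ and $\mathbf G_0$ of the images of $\Gamma$ and $\Gamma_0$ are reductive, and $\mathbf G/\mathbf G_0$ is abelian. The hypothesis is a Zariski closed condition, so it holds on $g\mathbf G_0$. Let $K$ be a maximal compact subgroup of $\mathbf G$. Then $K_0=K\cap\mathbf G_0$ is a maximal compact subgroup of $\mathbf G_0$, and $K$ and $K_0$ are Zariski dense in $\mathbf G$ and $\mathbf G_0$. Write $\fk=\fk_0\oplus\mathfrak c$ for the Lie algebras, with $\mathfrak c$ invariant under $K$. As $K/K_0$ is abelian, $\mathfrak c$ is centralized by $K$, and hence by $\mathbf G$. The decomposition $\mathbf G=K\exp(i\fk)$ now gives $g\mathbf G_0=kz\mathbf G_0$, where $k\in K$, and $z\in\exp(i\mathfrak c)$ is central and has positive real eigenvalues.

For $x\in K_0$, the eigenvalues of $kx$ have modulus~$1$, and those of $kzx$ are obtained from them by multiplying by positive numbers. Hence $kx$ has at most $r$ eigenvalues different from $1$, and $\operatorname{Re}\operatorname{tr}(kx)\ge\dim V-2r$. But the integral of $\operatorname{tr}(kx)$ over $K_0$ is zero, because $K_0$ has no non-zero fixed vectors.
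\end{proof}

For a pro-$p$ group $H$ of finite rank, put $\nu(H)=\nu(H,\fh)$, and let $\fn(H)$ be the last term of the series $\fh\supseteq[\fh,H]\supseteq[\fh,H,H]\supseteq\cdots$. Thus $\fn(H)$ is the smallest $H$-invariant subspace modulo which $H$ acts unipotently. Both $\nu(H)$ and $\fn(H)$ increase with $H$.

\begin{lemm}\label{l-n}
Let $H$ be a pro-$p$ group of finite rank.

{\rm (a)} We have $\dim\fn(H)\le\nu(H)+\nu(H)^2$.

{\rm (b)} If $H$ acts unipotently on $\fh$, then $H$ is nilpotent.
\end{lemm}

\begin{proof}
(a) By \cite{Mo}, the Zariski closure of $\Ad H$ has a decomposition $\mathbf U\mathbf S$ over $\Q_p$, where $\mathbf U$ is the unipotent radical and $\mathbf S$ is reductive. Write $\fh=\fh_0\oplus\fm$, where $\fh_0$ is the fixed space of $\mathbf S$ and $\fm$ is its $\mathbf S$-invariant complement. Then $\dim\fm=\nu(H)$ and $[\fh_0,\fm]\subseteq\fm$. It follows that $\mathfrak i=\fm+[\fm,\fm]$ is an ideal. It is invariant under $\mathbf S$. It is also invariant under $W$, and therefore under the connected group $\mathbf U$, which lies in the Zariski closure of $\Ad W$. Since $\mathbf S$ acts trivially on $\fh/\mathfrak i$, we have $\fn(H)\subseteq\mathfrak i$.

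(b) Choose a chain $0=\fk_0\subset\dots\subset\fk_s=\fh$ with $[\fk_i,H]\subseteq\fk_{i-1}$. Its terms are ideals, and the Baker--Campbell--Hausdorff formula gives $[W_{\fk_i},H]\le W_{\fk_{i-1}}$. Thus $W$ lies in the $s$th centre of $H$, while $H/W$ is a finite $p$-group.
\end{proof}

Now let $G$ be a pro-$p$ group with property (S). By Proposition~\ref{p-fg}, the above applies to all its finitely generated subgroups.

\begin{lemm}\label{l-bdd}
The numbers $\nu(H)$ are bounded as $H$ runs over the finitely generated subgroups of $G$.
\end{lemm}

\begin{proof}
Suppose not, and choose finitely generated subgroups $H_1\le H_2\le\cdots$ with $\nu(H_k)\to\infty$. Let $\Delta_r$ be the set of those $g\in G$ such that for every $k$ there are $n$ and a type with
$$
\rk X_n(\langle H_k,g\rangle,g)\le r .
$$
For fixed $k$, $n$ and type, this condition on $g$ is closed, so $\Delta_r$ is a Borel set. The sets $\Delta_r$ cover $G$ by Lemma~\ref{l-an}(a), so one of them is not meagre. Since Borel sets have the Baire property, some $\Delta_r$ is comeagre in a coset $bU$ of an open normal subgroup $U$.

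Fix $H=H_k$. We claim that
\begin{equation}\label{e-2r}
\nu(H\cap U,\fh)\le2r .
\end{equation}
Choose finite symmetric generating sets of $H$ and of $H\cap U$. Consider the countably many maps $G\to G$ of the form
$$
w(y)=y\,x_1^{v_1(y)}\cdots x_t^{v_t(y)},
$$
where the $x_j$ are generators of $H\cap U$, and the $v_j(y)$ are words in $y$ and the generators of $H$. In any finite quotient of $G$ we have $w(yz)=w(y)z$ for central $z$. By induction on the order, $w$ is bijective on each finite quotient, and so $w$ is a homeomorphism of $G$. It preserves the coset $bU$. Hence the sets $w^{-1}(\Delta_r)$ are all comeagre in $bU$, and there is $g$ such that $w(g)\in\Delta_r$ for every $w$.

Put $\tilde H=\langle H,g\rangle$, and let $M$ be the normal closure of $H\cap U$ in $\tilde H$. Since $w(g)\in gH[\tilde H,\tilde H]$, we have $\langle H,w(g)\rangle=\tilde H$. Therefore $\delta_{\tilde H}(w(g))\le r$ by Lemma~\ref{l-an}(b). The elements $w(g)$ are dense in $gM$, so $\delta_{\tilde H}\le r$ on the whole of $gM$. Lemma~\ref{l-lin} gives $\nu(M,\tilde\fh)\le2r$, and \eqref{e-2r} follows.

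The chain of subgroups $H_kU$ stabilizes, say at $k=k_0$. Let $t_1,\dots,t_s\in H_{k_0}$ be representatives of the cosets of $U$ in $H_{k_0}U$, and let $r_j$ be the rank of a sink of $t_j$, chosen finite. Take $H=H_k$ with $k\ge k_0$, and consider the non-trivial $H$-composition factors of $\fh$. Those on which $H\cap U$ acts non-trivially have total dimension at most $2r$, by \eqref{e-2r} and Clifford's theorem. Each of the others is an irreducible module for a group of order $s$. It has dimension at most $s$, and some $t_j$ has an eigenvalue different from $1$ on it. Since $\delta_H(t_j)\le r_j$ by Lemma~\ref{l-an}, we obtain
$$
\nu(H_k)\le2r+s(r_1+\dots+r_s)\qquad\text{for all }k\ge k_0,
$$
a contradiction.
\end{proof}

\begin{prop}\label{p-p}
A pro-$p$ group $G$ with property {\rm (S)} has a normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent.
\end{prop}

\begin{proof}
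By Lemmas~\ref{l-n}(a) and \ref{l-bdd}, we can choose a finitely generated subgroup $H_0$ with $\dim\fn(H_0)$ maximal. Then $\fn(H)=\fn(H_0)$ for all finitely generated $H\ge H_0$. Let $K\le H_0$ be a subgroup with Lie algebra $\fn(H_0)$.

For any $x\in G$, the algebra $\fn(H_0)=\fn(\langle H_0,x\rangle)$ is invariant under $\Ad x$, so $K^x$ is commensurable with $K$. Hence the closed sets $\{x:(K^{p^j})^x\le K\}$, $j=1,2,\dots$, cover $G$. One of them contains a coset $aU$ of an open normal subgroup $U$. For this $j$, the subgroup
$$
N_0=U\cap\big\langle (K^{p^j})^x:x\in aU\big\rangle
$$
is normal in $U$ and is contained in $K$. It has finitely many conjugates in $G$, all of finite rank and normal in $U$. Their product $N$ is a normal subgroup of $G$ of finite rank. It contains $K^{p^j}\cap U$, which is open in $K$.

If $H\ge H_0$ is finitely generated, then the Lie algebra of $H\cap N$ contains $\fn(H)$. Thus $HN/N$ acts unipotently on its Lie algebra, and it is nilpotent by Lemma~\ref{l-n}(b).
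\end{proof}

\section{Profinite groups}\label{s6}

To pass from pro-$p$ groups to pronilpotent groups we need bounds that are uniform in $p$. They come from the following identity.

\begin{lemm}\label{l-id}
For every $\ell\ge1$ there are positive integers $c,m,t$ such that in the integral group ring of the free group $F$ on $y_1,\dots,y_c$ we have
$$
m(y_1-1)\cdots(y_c-1)\equiv\sum_{i=1}^t\alpha_i(g_i-1)^\ell\beta_i\pmod{I^{c+1}}
$$
for some $g_i\in F$ and $\alpha_i,\beta_i\in\Z F$.
\end{lemm}

\begin{proof}
Let $J$ be the ideal of the free associative algebra $\Q\langle Y_1,Y_2,\dots\rangle$ generated by all $s_\ell(u_1,\dots,u_\ell)$, where the $u_j$ are Lie monomials. Let $A$ be the quotient algebra, and $\Lambda$ the Lie subalgebra of $A$ generated by the images of the $Y_i$. For $u\in\Lambda$ we have $u^\ell=0$, and so $(\operatorname{ad}u)^{2\ell-1}=0$. Regard $A$ as an abelian Lie algebra on which $\Lambda$ acts by right multiplication. Then $A\rtimes\Lambda$ is $(3\ell-1)$-Engel, and is nilpotent by Theorem~\ref{t-z}(b). Therefore $Y_1\cdots Y_c\in J$ for some $c$.

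Taking multilinear components, we write a positive integer multiple $mY_1\cdots Y_c$ as an integral combination of products $\alpha\,s_\ell(u_1,\dots,u_\ell)\,\beta$ of degree $c$ in $Y_1,\dots,Y_c$, where $\alpha,\beta$ are monomials. Now put $Y_i=y_i-1$. If $u_j$ has degree $d_j$ and $\hat u_j$ is the corresponding group commutator, then $u_j\equiv\hat u_j-1$ modulo $I^{d_j+1}$. By Lemma~\ref{l-alt} with $\Theta=Y^\ell$ and $B=0$,
$$
s_\ell(u_1,\dots,u_\ell)\equiv\pm\sum_S(-1)^{\ell-|S|}\Big(\prod_{j\in S}\hat u_j-1\Big)^\ell\pmod{I^{d_1+\dots+d_\ell+1}} .
$$
The lemma follows.
\end{proof}

The next lemma uses a familiar argument on spaces of matrices of bounded rank; compare \cite{Fl}.

\begin{lemm}\label{l-mult}
Let $f:V_1\times\dots\times V_j\to V$ be a multilinear map of finite-dimensional spaces over $\F_p$. Suppose that $f$ has rank at most $s$ as a linear map in any one argument, for all values of the others. If $s\ge1$ and $p>(s+1)^j$, then the values of $f$ span a space of dimension at most $(s+1)^j$.
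\end{lemm}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. For $z\in V_j$, let $f_z:V_1\otimes\dots\otimes V_{j-1}\to V$ be the induced linear map. Choose $z_0$ for which the rank $b$ of $f_{z_0}$ is maximal. Then $b\le(s+1)^{j-1}$ by induction.

Every $f_z$ maps the kernel of $f_{z_0}$ into the image of $f_{z_0}$. Indeed, otherwise some minor of order $b+1$ of $f_{z_0}+\lambda f_z$ would be a non-zero polynomial in $\lambda$ of degree at most $b+1<p$, contrary to the maximality of $b$.

Choose $b$ decomposable tensors $\xi_1,\dots,\xi_b$ that span a complement to the kernel of $f_{z_0}$. All values of $f$ lie in the sum of the image of $f_{z_0}$ and the images of the $b$ maps $z\mapsto f_z(\xi_i)$. This sum has dimension at most $b+bs$.
\end{proof}

\begin{prop}\label{p-large}
For any positive integers $n,r$ there are $p_0,k,r_1$ with the following property. Let $P$ be a finite $p$-group with $p>p_0$ such that for every $g\in P$ one of the subgroups $E_n(g)$, $R_n(g)$ has rank at most $r$. Then $\rk\gamma_k(P)\le r_1$.
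\end{prop}

\begin{proof}
Let $c,m,t$ be given by Lemma~\ref{l-id} for $\ell=n+r$. Put
$$
k=2c+1,\qquad s=2^{3c}tr,\qquad p_0=\max\{m,(s+1)^{3c}\}.
$$
We write $\gamma_i=\gamma_i(P)$. By Lemma~\ref{l-fox}, for every abelian normal section $M$ of $P$ and every $g\in P$ we have
\begin{equation}\label{e-M}
\rk M(g-1)^n\le r .
\end{equation}

Let $K=\gamma_k$, and first take $M=K/\Phi(K)$. Since $g-1$ is nilpotent on the space $M(g-1)^n$ of dimension at most $r$, we have $M(g-1)^\ell=0$ for all $g$. Lemma~\ref{l-id} gives $MI^c\subseteq MI^{c+1}$, whence $MI^c=0$. This means that $\gamma_{k+c}\le K^p[K,K]$. Therefore
$$
[K,K]\le\gamma_{k+c+1}\le K^p[K,K,P],
$$
which implies $[K,K]\le K^p$. As $p$ is odd, $K$ is powerful, and its rank equals $\dim K/\Phi(K)$ by \cite[Theorem~2.9]{DDMS}. Consequently,
\begin{equation}\label{e-sum}
\rk K\le\sum_{j=2c+1}^{3c}\dim L_j,\qquad\text{where }L_j=\gamma_j/\gamma_{j+1}\gamma_j^p .
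\end{equation}
The $L_j$ are the components of a graded Lie algebra over $\F_p$ generated by $L_1$.

Next take the abelian section $M=\gamma_{c+1}/\gamma_{2c+2}$, for which $MI^{c+1}=0$. By Lemma~\ref{l-id} and \eqref{e-M}, the subgroup $M(y_1-1)\cdots(y_c-1)$ has rank at most $tr$ for all $y_i\in P$. Hence, for all $x_i\in L_1$, the linear map $L_{c+1}\to L_{2c+1}$ given by $v\mapsto[v,x_1,\dots,x_c]$ has rank at most $tr$. For $j\ge2c+1$, any map
\begin{equation}\label{e-map}
L_1\to L_j,\qquad z\mapsto[z,x_1,\dots,x_{j-1}]
\end{equation}
factors through one of these, and so it also has rank at most $tr$.

Let $2c+1\le j\le3c$. By the Jacobi identity, for any $i$ the commutator $[x_1,\dots,x_j]$ is a signed sum of at most $2^j$ left-normed commutators in the same elements that begin with $x_i$. As a function of $x_i$ it is therefore a signed sum of at most $2^j$ maps of the form \eqref{e-map}, and has rank at most $s$. Lemma~\ref{l-mult} gives $\dim L_j\le(s+1)^j$. By \eqref{e-sum} we can take $r_1=c(s+1)^{3c}$.
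\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1} for profinite groups]
By Proposition~\ref{p-res}, we may factor out $\gamma_\infty(G)$ and assume that $G=\prod_pP_p$, where $P_p$ is a pro-$p$ group.

We claim that there is $n$ such that, for all but finitely many $p$, every $g\in P_p$ satisfies
\begin{equation}\label{e-unif}
\rk\langle e_n(x,g):x\in P_p\rangle\le n\qquad\text{for one of the two types.}
\end{equation}
Otherwise there are distinct primes $p_1,p_2,\dots$ and elements $g_n\in P_{p_n}$ such that $g_n$ violates \eqref{e-unif} for the parameter $n$. Let $E$ be a sink of finite rank of $g=\prod_ng_n$. By Lemma~\ref{l-baire}, there is a non-empty open set $O\subseteq G$ such that $e_n(x,g)\in E$ for all $x\in O$ and all large $n$. The set $O$ projects onto $P_p$ for all but finitely many $p$. Hence, for large $n$, the projection of $E$ to $P_{p_n}$ contains $e_n(x,g_n)$ for all $x\in P_{p_n}$. This is a contradiction once $n\ge\rk E$.

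We can now apply Proposition~\ref{p-large} to the finite quotients of the groups $P_p$. It gives $k$, $r_1$ and a finite set of primes $\pi$ such that $\rk\gamma_k(P_p)\le r_1$ for all $p\notin\pi$. For $p\in\pi$, let $N_p$ be the normal subgroup of $P_p$ given by Proposition~\ref{p-p}. Then
$$
N=\prod_{p\in\pi}N_p\times\prod_{p\notin\pi}\gamma_k(P_p)
$$
has finite rank. The quotient $G/N$ is a direct product of a nilpotent group and finitely many locally nilpotent groups, and so it is locally nilpotent.
\end{proof}

\section{Compact groups}

Let $G_0$ denote the identity component of a compact group $G$. We use the fact that $G$ is the inverse limit of its Lie quotients. We also use the theorem of Dong Hoon Lee that $G=G_0D$ for some profinite subgroup $D$; see \cite[Theorem~9.41]{HM}.

\begin{prop}\label{p-conn}
If a compact group $G$ has property {\rm (S)}, then $[G_0,G]$ has finite rank.
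\end{prop}

\begin{proof}
Let $\bar G$ be a Lie quotient of $G$, with Lie algebra $\mathfrak g$. Suppose that $g\in G$ has a sink $E$ of rank $r$, and let $\fe$ be the Lie algebra of $\bar E$. A maximal torus of $\bar E$ has dimension at most $r$, since a torus of dimension $d$ contains an elementary abelian group of order $2^d$. Hence $\dim\fe$ is bounded in terms of $r$.

By Lemma~\ref{l-baire}, for some $n$ the real analytic map $x\mapsto e_n(x,\bar g)$ sends a non-empty open subset of $\bar G_0$ into the closed analytic submanifold $\bar E$. It therefore sends the whole of $\bar G_0$ into $\bar E$. Its differential at $1$ is $\pm(\Ad\bar g-1)^n$. As $\Ad\bar g$ is semisimple, the image of $\Ad\bar g-1$ lies in $\fe$.

Thus the supremum $\delta(g)$ of the ranks of the linear maps $\Ad\bar g-1$ over all Lie quotients is finite. The sets $\{g:\delta(g)\le s\}$ are closed, and $\delta(gh)\le\delta(g)+\delta(h)$. As in Proposition~\ref{p-res}, it follows that $\delta$ is bounded on $G$, say by $s$.

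On $\fm=[\mathfrak g,\bar G]$, every element of $\bar G$ has trace at least $\dim\fm-2s$, while the average trace is zero. So $\dim\fm\le2s$. Let $Z$ be the identity component of the centre of $\bar G_0$; the group $\bar G$ acts on this torus through a finite quotient. Then $[\bar G_0,\bar G_0][Z,\bar G]$ is a closed connected normal subgroup with Lie algebra $\fm$, and $\bar G_0$ is central modulo this subgroup. Hence the image of $[G_0,G]$ in $\bar G$ lies in a connected compact Lie group of dimension at most $2s$.

There are only finitely many such Lie groups up to isomorphism, so they all embed in one unitary group $U(d)$. Every finite section of $[G_0,G]$ is therefore a section of $U(d)$, and by Lee's theorem it is a quotient of a finite subgroup of $U(d)$. The ranks of these finite subgroups are bounded by Jordan's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Proposition~\ref{p-conn}, we may factor out $[G_0,G]$ and assume that $G_0$ is central. Write $G=G_0D$ with $D$ profinite. By Section~\ref{s6}, the group $D$ has a normal subgroup $N$ of finite rank such that $D/N$ is locally nilpotent. Then $N$ is normal in $G$. The quotient $G/N$ is the product of $D/N$ and a central subgroup, and hence is locally nilpotent.
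\end{proof}

\end{document}
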